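# Point-like constituents for calorons of arbitrary charge

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every charge $k$ $SU(n)$ caloron with maximal symmetry breaking has $kn$ constituent locations, outside whose cores its field is that of self-dual Dirac monopoles. The error is bounded uniformly over the moduli space. It vanishes in the high temperature limit, as conjectured by Bruckmann and van Baal, and is exponentially small when constituents of the same type are well separated. Conversely, at any temperature the locations can be prescribed freely, up to a displacement of the order of the core size. No symmetry is assumed, and the Nahm equation need not be solved explicitly.

## 1 Introduction

A caloron is a self-dual gauge field of finite action, periodic in $x_0$ with period $\beta$. We write the eigenvalues of its Polyakov loop at spatial infinity as $\exp(2\pi i\mu_m)$, with
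$$\mu_1<\dots<\mu_n<\mu_{n+1}\equiv\mu_1+1,\qquad \nu_m\equiv\mu_{m+1}-\mu_m .$$
At charge 1 the explicit solution consists of $n$ monopoles, the one of type $m$ having mass $8\pi^2\nu_m/\beta$ [1,2].

Bruckmann and van Baal [3] developed the construction for charge $k$. They found axially symmetric solutions, which for $SU(2)$ have alternating constituents on a line, and showed that their far field is that of Dirac monopoles. They conjectured that any solution has such a point-like description in the high temperature limit. With Nógrádi [4] they then found that for charge 2 the algebraic tail of the field is in general produced by a charged disc, which reduces to two points only at large separation. A general statement therefore has to come with an error term.

Several results bear on this. The tail of a given $SU(2)$ monopole is determined by its spectral curve [5,6], and a given caloron splits into abelian monopoles near spatial infinity [7]. Neither result controls the field between the constituents. For $SU(2)$ monopoles of large mass, convergence to Dirac monopoles is known [8], but the proofs use the length of the Higgs field. A caloron has no such field, and its constituents can merge into arbitrarily small instantons. In the opposite direction, Foscolo and Ross [9] glue calorons with constituents near given distinct points, once $\beta$ is small enough in terms of those points.

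Here we treat the whole moduli space at every temperature. We take $n,k\ge2$, use units in which $\beta=2\pi$, and fix any $\theta<1$. The constants $C$ and $R_0$ depend only on $n$, $k$, the $\nu_m$ and $\theta$, and *never on the solution*. To each caloron we will assign points $\vec y_{m,a}$, with $m=1,\dots,n$ and $a=1,\dots,k$. In terms of these,
$$
V_m=\sum_a\frac1{2|\vec x-\vec y_{m,a}|},\qquad d_m=\min_a|\vec x-\vec y_{m,a}|,\qquad s_m=\min_{a\ne b}|\vec y_{m,a}-\vec y_{m,b}| ,
\tag{1}
$$
with $m$ counted modulo $n$.

Our first result is that wherever all $d_m\ge R_0$, there are mutually orthogonal rank one projectors $\Pi_m$ in color space such that
$$
\begin{gathered}
|D_\mu\Pi_m|\le C\sum_l e^{-\theta\nu_ld_l},\\
\Big|iF_{0j}-\sum_m\Pi_m\,\partial_j(V_m-V_{m-1})\Big|\le C\sum_m\frac{e^{-\theta\nu_m\min(d_m,s_m)}}{d_m^4}.
\end{gathered}
\tag{2}
$$
The other components of $F$ follow by self-duality. Constituents may overlap in any way, and $s_m=0$ is allowed.

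Our second result is that for *any* $kn$ points $\vec Z_{m,a}$, with separations $\tilde s_m$ defined as in Eq. (1), there is a smooth caloron with
$$
|\vec y_{m,a}-\vec Z_{m,a}|\le C\,e^{-\theta\nu_m\tilde s_m/2}.
\tag{3}
$$

In Sect. 2 we recall the construction and derive some exact identities. In Sect. 3 we define the constituent locations. Sect. 4 proves Eq. (2), together with a version in which $\vec x$ is far from only some of the types, and locates the action. Sect. 5 proves Eq. (3). In Sect. 6 we discuss the high temperature limit and what remains open.

## 2 Construction

By a caloron we mean a solution obtained from the ADHM–Nahm construction of Ref. [3], so that the net magnetic charge vanishes. The inverse construction is discussed in Ref. [10] and will not be needed.

### 2.1 Nahm setting

The data live on the circle $z\in\mathbb R/\mathbb Z$, divided into intervals $I_m=[\mu_m,\mu_{m+1}]$ with midpoints $\sigma_m$. They consist of a $U(k)$ connection $\nabla$, three hermitian $k\times k$ matrices $\vec T(z)$ that are smooth on each $I_m$, and spinors $\lambda_m\in\mathbb C^2\otimes\mathbb C^k$. The Nahm equation is
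$$
\nabla\vec T=i\,\vec T\times\vec T+\sum_m\delta(z-\mu_m)\vec\rho_m,\qquad \lambda_m\lambda_m^\dagger=\mathbb 1_2\otimes S_m+\vec\tau\cdot\vec\rho_m ,
\tag{4}
$$
where $(\vec T\times\vec T)_1=[T_2,T_3]$ and cyclically. Note that $S_m\ge0$.

Put $X_0=-i\nabla-x_0$, $\vec X=\vec T-\vec x$ and $e_\mu=(i,\vec\tau)$. The ADHM operator
$$\Delta u=\big(e_\mu X_\mu u,\ \{\lambda_m^\dagger u(\mu_m)\}\big)$$
maps spinors on the circle to $L^2\oplus\mathbb C^n$. Eq. (4) states that
$$
\Delta^\dagger\Delta=\mathbb 1_2\otimes H,\qquad H=X_\mu X_\mu+\sum_m\delta(z-\mu_m)S_m .
\tag{5}
$$
The data define a smooth caloron when the Green's function $f=H^{-1}$ exists for all $x$. Color space is then the range of the rank $n$ projector $P=1-\Delta f\Delta^\dagger$, and the covariant derivative is $D_\mu=P\partial_\mu$.

On a single interval we use a frame in which $X_0=-i\,d/dz$. A prime denotes $d/dz$, and $\partial^2=\partial_\mu\partial_\mu$. For matrices $|\cdot|$ is the Frobenius norm, and $\|\cdot\|$ is the $L^2$ or operator norm.

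### 2.2 Gauge field

A smooth real function $a(z)$ acts on $L^2$ by multiplication, and on the $m$th component of $\mathbb C^n$ by $a(\mu_m)$. It defines an adjoint field $\hat a=PaP$. Since $P\Delta=0$, we have $Pa\Delta=-Pa'$. Here and below $a'$, $f$ and $e_\mu$ act on the $L^2$ part only. Hence
$$
\widehat{ab}-\hat a\hat b=Pa'fb'P .
\tag{6}
$$
Differentiating $P\Delta=0$ gives $P\partial_\mu P=Pe_\mu f\Delta^\dagger$. With $F_{\mu\nu}=P[\partial_\mu P,\partial_\nu P]P$ this leads to
$$
D_\mu\hat a=-P\big(e_\mu fa'+a'fe_\mu^\dagger\big)P,\qquad iF_{0j}=-2P\tau_jfP .
\tag{7}
$$

### 2.3 Green's function

Let $v(z)=\mathrm{Tr}f(z,z)$. Inside an interval, the kernel of $P$ at $z\neq\tilde z$ is that of $-\Delta f\Delta^\dagger$. Its trace tends, as $\tilde z\to z$, to
$$-2\,\mathrm{Tr}\big(\partial_z\partial_{\tilde z}f+\vec X^2f\big).$$
This equals $-v''$, because $\partial_z^2f=\vec X^2f$ and $\partial_{\tilde z}^2f=f\vec X^2$ off the diagonal.

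The $m$th diagonal element of $P$ in $\mathbb C^n$ is $1-2\,\mathrm{Tr}\,S_mf(\mu_m,\mu_m)$, which is 1 minus the jump of $v'$ at $\mu_m$. Together these give the exact formula
$$
\mathrm{Tr}\,\hat a=\sum_m a(\mu_m)-\int a''(z)\,v(z)\,dz .
\tag{8}
$$

The spinor trace of the $L^2$ block of $P$ is $\mathrm{tr}_2P=2(1-X_\mu fX_\mu)$. Using $\partial_\mu f=2fX_\mu f$ we obtain the familiar identity
$$
\partial^2f=-4f\,(\mathrm{tr}_2P)\,f .
\tag{9}
$$
The action density is $\mathcal S=-\frac12\partial^2\partial^2\log\psi$, with $\psi$ the regularized determinant of $H$ [3,11]. The same computation gives
$$
\partial^2\log\psi=8\,\mathrm{Tr}f-4\,\mathrm{Tr}(X_\mu fX_\mu f)=4\,\mathrm{Tr}f+2\,\mathrm{Tr}(Pf),
\tag{10}
$$
where $\mathrm{Tr}f=\int v\,dz$.

## 3 Constituent locations

The solutions of Ref. [3] are point-like because their $\vec T$ is constant and commuting on each interval. We now show that *every* solution has this property, up to a universal error. We work on one interval, drop the label $m$, and let $\delta(z)$ be the distance to its nearest end. No boundary condition is used.

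### 3.1 A universal bound

Let $\vec W=\vec T'=i\vec T\times\vec T$ and $B=T_1+iT_2$. Then $B'=[B,T_3]$, so the eigenvalues $b_a$ of $B$ are constant. In the manner of Simpson's estimate for harmonic bundles [12], consider
$$u=|B|^2-\sum_a|b_a|^2\ge0 .$$

In a basis where $B$ is upper triangular, let $N=\mathrm{diag}(\frac{k+1}2-a)$. Then
$$\mathrm{Tr}\,N[B,B^\dagger]=\sum_{a<b}(b-a)|B_{ab}|^2\ge u .$$
Since $|N|^2=K/12$ with $K=k^3-k$, this gives Henrici's inequality [13], $|[B,B^\dagger]|^2\ge12u^2/K$. The Nahm equation implies $(|T_j|^2)''=2|\vec W|^2$ for each $j$, and $W_3=-\frac12[B,B^\dagger]$. Therefore
$$
u''=4|\vec W|^2\ge 12u^2/K .
\tag{11}
$$

The function $\frac K2[(z-\mu_m)^{-2}+(\mu_{m+1}-z)^{-2}]$ obeys the opposite inequality and diverges at both ends. By the maximum principle $u\le K/\delta^2$. As $u$ is convex and non-negative, $|u'|\le8K/\delta^3$. The integral of $|\vec W|^2$ over $[z-\delta/2,z+\delta/2]$ is thus at most $C/\delta^3$.

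To make this pointwise, differentiate $T_j''=\sum_i[T_i,[T_i,T_j]]$ and use $\sum_i[T_i,W_i]=0$. This gives
$$W_j''=\sum_i[T_i,[T_i,W_j]]+2\sum_i[W_i,[T_i,T_j]] .$$
Either $\vec W$ vanishes identically, or it vanishes nowhere and
$$
|\vec W|''\ge|\vec W|^{-1}\sum_{i,j}\big|[T_i,W_j]\big|^2-C|\vec W|^2 .
\tag{12}
$$
If a function obeys $w''\ge-p$ with $p\ge0$, then $w(z)$ is at most its average over $[z-h,z+h]$ plus $h\int_{z-h}^{z+h}p$. Taking $w=|\vec W|$ and $h=\delta/2$ we find
$$
|\vec W(z)|\le C/\delta(z)^2 .
\tag{13}
$$

### 3.2 Defining the locations

Choose an orthonormal basis $\xi_a$ that minimizes the norm of the off-diagonal part of $\vec T(\sigma)$, as in joint diagonalization [14]. We *define* $\vec y_a$ as the diagonal elements of $\vec T(\sigma)$ in this basis. If there are several minima, any of them will do. We write
$$\vec T(z)=\vec Y+\vec E(z),\qquad \vec Y=\mathrm{diag}(\vec y_a).$$

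To bound the minimum, let $\rho^2$ bound the commutators at $\sigma$. Diagonalize $T_1$ and cut its spectrum at each gap larger than $\rho$. Matrix elements of $T_2$ and $T_3$ between different groups are at most $\rho$. Within a group, $T_1$ is a scalar up to $k\rho$, and the blocks of $T_2$ and $T_3$ commute up to $C\rho^2$. Repeat the procedure with $T_2$ inside each group, and finally diagonalize $T_3$ in the remaining blocks. All off-diagonal elements are now at most $C\rho$.

By Eq. (13) we can take $\rho=C/\nu$. Integrating $\vec E'=\vec W$ from $\sigma$ then gives
$$
|\vec E(z)|\le C/\delta(z).
\tag{14}
$$

With $\vec y_{ab}=\vec y_a-\vec y_b$, the Nahm equation reads
$$
\vec W_{ab}=i\,\vec y_{ab}\times\vec E_{ab}+i(\vec E\times\vec E)_{ab}.
\tag{15}
$$
Stationarity of the basis means $\sum_j[Y_j,E_j(\sigma)]=0$, that is, $\vec y_{ab}\cdot\vec E_{ab}(\sigma)=0$. Hence
$$
|\vec y_{ab}|\,|\vec E_{ab}(\sigma)|\le|\vec W(\sigma)|+C|\vec E(\sigma)|^2 .
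\tag{16}
$$

### 3.3 Well separated constituents

Fix a small $\varepsilon>0$, depending only on $\theta$ and the $\nu_m$. Let $M$ be the part of the interval where $\delta\ge\varepsilon$. Put $g=\delta-\varepsilon$ on $M$, and $g=0$ elsewhere. We claim that
$$
|\vec E(z)|+|\vec W(z)|\le Ce^{-sg(z)}\quad(z\in M),\qquad |\vec y_{ab}|\,|\vec E_{ab}(\sigma)|\le Ce^{-sg(\sigma)} .
\tag{17}
$$
Similar decay is known for solutions that approach a regular commuting triple [15]. For bounded $s$ the claim follows from Eqs. (13), (14) and (16), so let $s$ be large.

At any $z\in M$, decompose $\vec T(z)=\vec Y^z+\vec E^z$ using the minimizing basis at that point. Then $|\vec E^z|\le C$ and $|\vec Y^z-\vec Y|\le C$. Each $\vec y_a$ is therefore within $C$ of a joint eigenvalue of $\vec Y^z$, and these eigenvalues are at least $s-C$ apart.

Eq. (16) at $z$ now gives $|\vec E^z|\le C|\vec W|/s$. By Eq. (15), the diagonal part of $\vec W$ in this basis is at most $C|\vec W|/s$ as well. It follows that
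$$\sum_{i,j}|[T_i,W_j]|^2\ge(s-C)^2|\vec W|^2 .$$
Eq. (12) becomes $|\vec W|''\ge(s-C)^2|\vec W|$, with a larger $C$, and the maximum principle gives $|\vec W|\le Ce^{-sg}$. The rest of Eq. (17) follows from $|\vec E(\sigma)|\le C|\vec W(\sigma)|/s$, from $\vec E'=\vec W$, and from Eq. (16).

## 4 Far-field limit

We introduce the error terms
$$\mathcal E_m=e^{-\theta\nu_md_m},\qquad \mathcal R_m=d_m^{-3}e^{-\theta\nu_m\min(d_m,s_m)},$$
and the window $N_m=[\sigma_m-\varepsilon,\sigma_m+\varepsilon]$. Each intermediate estimate may be derived with $\theta$ closer to 1, by taking $\varepsilon$ small. Powers of $d_m$ multiplying $\mathcal E_m$, and arbitrarily small losses in the exponent, will therefore be absorbed without comment.

### 4.1 Green's function

Assume $d=d_m\ge R_0$ for one type $m$, whose label we again drop. Nothing is assumed about the other types. Let $C_1$ bound $|\vec E|$ and $\|\vec\tau\cdot\vec E\|$ on $M$, and set $\kappa=d-C_1-1$. We use exponential weights as in Ref. [16].

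For $w$ supported in $M$, the constant commuting matrices $\vec Y$ satisfy
$$\|-w'+\vec\tau\cdot(\vec Y-\vec x)w\|\ge d\|w\| ,$$
since the cross term is a total derivative. The $L^2$ part $u$ of a vector in the range of $P$ obeys $-u'+\vec\tau\cdot\vec Xu=0$. Taking $w=(e^{\kappa g}-1)u$ gives $(\kappa+1)\|w\|\le\kappa\|w\|+\kappa\|u\|$. Hence
$$
\|e^{\kappa g}P\|\le\kappa+1 .
\tag{18}
$$

On $M$ we have $\vec X^2\ge(\kappa+1)^2$. For $h=0$ or $h=\pm\kappa g$, and any $w$ on the circle,
$$
\mathrm{Re}\langle w,e^hHe^{-h}w\rangle=\langle w,Hw\rangle-\|h'w\|^2\ge\|X_0w\|^2+\int_M|w|^2 .
$$
By the Poincaré inequality, the right-hand side controls the Sobolev norm $\|w\|_1^2=\|w\|^2+\|X_0w\|^2$, and with it $\sup|w|^2$. Consequently
$$
\|e^hfe^{-h}\|\le C,\qquad \|e^{-\kappa g}f(\cdot,z)\|_1\le Ce^{-\kappa g(z)} .
\tag{19}
$$

On $N$ we have $2g\ge\nu-4\varepsilon$. Let $b$ and $c$ be bounded multiplication operators, with $b$ supported in $N$. Writing
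$$PcfbP=(Pe^{\kappa g})\,c\,(e^{-\kappa g}fe^{\kappa g})(e^{-2\kappa g}b)(e^{\kappa g}P),$$
and similarly for $PbP$, we find
$$
\|PbP\|+\|PcfbP\|\le C\mathcal E .
\tag{20}
$$
Eqs. (9), (18) and (19) also give $|\partial^2v(z)|\le C\mathcal E$ for $z\in N$.

We next compute $v$ on $N$. Let $\tilde f$ be the Green's function on the whole real line, with $\vec T$ continued by $\vec Y$ outside $M$. It also obeys Eq. (19). Take a cutoff $\chi$ supported in $M$ and equal to 1 where $g\ge\varepsilon$. Applying $fH$ to $\chi\tilde f(\cdot,z)$ gives
$$
f(z,z)-\tilde f(z,z)=\int f(z,\tilde z)\big(\chi''+2\chi'\partial_{\tilde z}\big)\tilde f(\tilde z,z)\,d\tilde z .
$$
By Eq. (19) this is at most $C\kappa e^{-\kappa(\nu-6\varepsilon)}\le C\mathcal E$.

We expand $\tilde f$ around $f_0=(-d^2/dz^2+(\vec Y-\vec x)^2)^{-1}$. With $r_a=|\vec x-\vec y_a|$ and $t=|z-\tilde z|$, the columns of $f_0(\tilde z,z)$ are
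$$\gamma_a(\tilde z)=\frac{e^{-r_at}}{2r_a}\,\xi_a ,$$
so that $\mathrm{Tr}f_0(z,z)=V$. The perturbation is
$$U=\sum_j\big(\{Y_j-x_j,E_j\}+E_j^2\big),$$
restricted to $M$.

Since $\|f_0^{1/2}\|\le1/d$ and $\|(Y_j-x_j)f_0^{1/2}\|\le1$, we have $\|f_0^{1/2}Uf_0^{1/2}\|\le C/d\le\frac12$. The terms beyond $f_0-f_0Uf_0$ therefore contribute at most $2\sum_a\|f_0^{1/2}U\gamma_a\|^2$ to $\mathrm{Tr}\tilde f(z,z)$. Both this and the contribution of $E_j^2$ to $f_0Uf_0$ are bounded by
$$Cd^{-2}\int_M|\vec E|^2e^{-2dt}\,d\tilde z .$$

There remains the term linear in $\vec E$,
$$
-\int_M\sum_a\vec G_t(\vec y_a)\cdot\vec E_{aa}(\tilde z)\,d\tilde z,\qquad \vec G_t(\vec y)=\frac{\vec y-\vec x}{2|\vec y-\vec x|^2}\,e^{-2t|\vec y-\vec x|} .
$$
It looks like a dipole, but is smaller. We have $\vec E_{aa}(\sigma)=0$ and
$$\vec E_{aa}'=\sum_b\vec c_{ab},\qquad \vec c_{ab}=i\vec E_{ab}\times\vec E_{ab}^{\,*}=-\vec c_{ba}.$$
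By this antisymmetry, only the differences $\vec G_t(\vec y_a)-\vec G_t(\vec y_b)$ occur. The two points can be joined outside the ball of radius $d$ around $\vec x$ by a path of length at most $\frac\pi2|\vec y_{ab}|$. So these differences are at most
$$C|\vec y_{ab}|\,d^{-2}(1+dt)e^{-2dt}.$$
The part of $\vec E_{ab}$ along $\vec y_{ab}$ does not by itself contribute to $\vec c_{ab}$. Eqs. (15) and (17) therefore give
$$
|\vec y_{ab}|\,|\vec c_{ab}|\le2|\vec E_{ab}|\,|\vec y_{ab}\times\vec E_{ab}|\le Ce^{-2sg}.
$$
As $g$ decreases away from $\sigma$, the last bound survives integration from $\sigma$ to $\tilde z$. Collecting terms,
$$
|\mathrm{Tr}\tilde f(z,z)-V|\le Cd^{-2}\int_M(1+dt)\,e^{-2dt-2sg(\tilde z)}\,d\tilde z .
$$

Replace $s$ by the smaller number $\theta\min(d,s)$ and use $g(\tilde z)\ge g(z)-t$. The integral over $t$ then converges and yields a factor $C/d$. We obtain, for $z\in N_m$,
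$$
|v(z)-V_m|\le C\mathcal R_m,\qquad |\partial_\mu(v(z)-V_m)|\le C\mathcal R_m/d_m .
\tag{21}
$$
The second inequality follows from the first by the interior gradient estimate for the Laplacian. It is applied on a four-dimensional ball whose radius is a small fixed fraction of $d_m$, where $V_m$ is harmonic and $|\partial^2v|\le C\mathcal E_m$.

### 4.2 Gauge field

Let $J$ be any non-empty set of types, and consider the region where $d_m\ge R_0$ for $m\in J$. Put $\mathcal E=\sum_{m\in J}\mathcal E_m$.

In this region $\|f\|\le C$, $\|\Delta f^{1/2}\|=1$ and $\|X_\mu f^{1/2}\|\le1$. All $x$-derivatives of $P$ are therefore uniformly bounded. Suppose a quantity built from $P$ is $O(\mathcal E)$. By the interpolation inequality on a unit ball, its first derivative is $O(\mathcal E^{1-1/N})$ for every $N$. With our convention on $\theta$, such estimates may thus be differentiated.

The midpoints $\sigma_m$ with $m\in J$ cut the circle into arcs, labelled $\alpha=1,\dots,|J|$. Let $\chi_\alpha$ be a smooth cutoff supported in the arc $\alpha$, equal to 1 on it outside the windows at its ends. Eqs. (6), (7) and (20) give
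$$
\hat\chi_\alpha\hat\chi_\gamma=\delta_{\alpha\gamma}\hat\chi_\alpha+O(\mathcal E),\qquad\sum_\alpha\hat\chi_\alpha=1+O(\mathcal E),\qquad D_\mu\hat\chi_\alpha=O(\mathcal E).
$$
The spectrum of $\sum_\alpha\alpha\hat\chi_\alpha$ thus lies within $O(\mathcal E)$ of $\{1,\dots,|J|\}$. The corresponding spectral projectors $\Pi_\alpha$ are exactly orthogonal, add up to the identity, and satisfy
$$
\Pi_\alpha=\hat\chi_\alpha+O(\mathcal E),\qquad D_\mu\Pi_\alpha=O(\mathcal E).
\tag{22}
$$
The integral of $\chi_\alpha''$ over each window vanishes. By Eqs. (8) and (21), $\mathrm{Tr}\,\Pi_\alpha$ therefore differs by less than 1 from the number of $\mu_l$ on the arc. Being an integer, it equals that number.

To define a Higgs field, open the circle at one of the cuts. Let $z$, and with it each $\mu_l$, range over the resulting interval of length 1. Let $\zeta(z)$ be a smooth periodic function that equals $z$ outside the window at this cut, and put $\Phi=\hat\zeta$. Since $\zeta'-1$ is supported in that window, Eqs. (6), (7) and (20) imply
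$$
D_0\Phi=O(\mathcal E),\qquad iF_{0j}=D_j\Phi+O(\mathcal E),\qquad[\Phi,\Pi_\alpha]=O(\mathcal E).
\tag{23}
$$
So up to exponentially small terms the field is static and solves the Bogomolny equation, with $i\Phi$ in the role of $A_0$.

Suppose the arc $\alpha$ runs from $\sigma_p$ to $\sigma_q$. By Eq. (6),
$$\mathrm{Tr}(\Pi_\alpha\Phi)=\mathrm{Tr}\,\widehat{\chi_\alpha\zeta}+O(\mathcal E).$$
The function $(\chi_\alpha\zeta)''$ is supported near the two ends, with integral $+1$ at $\sigma_p$ and $-1$ at $\sigma_q$. Eqs. (8) and (21)–(23) now give
$$
\begin{aligned}
\mathrm{Tr}(\Pi_\alpha\Phi)&=\sum_{\mu_l\in\alpha}\mu_l+V_q-V_p+O(\mathcal R_p+\mathcal R_q+\mathcal E),\\
\mathrm{Tr}(\Pi_\alpha\,iF_{0j})&=\partial_j(V_q-V_p)+O(\mathcal R_p/d_p+\mathcal R_q/d_q+\mathcal E).
\end{aligned}
\tag{24}
$$
The spinors $\lambda_m$, and hence the matching conditions, have dropped out completely.

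When $J$ contains all types, every $\Pi_\alpha$ has rank one. Differentiating the last relation in Eq. (23) shows that the off-diagonal part of $F$ is $O(\mathcal E)$. Eqs. (22) and (24) then prove Eq. (2).

For smaller $J$ we have shown that the gauge group splits into blocks, one for each arc. Each block carries a static monopole field whose $U(1)$ part is point-like. In particular, *a caloron of any charge is static, up to exponentially small terms, away from the constituents of any one type*. Only the types in $J$ were required to be massive, so this statement also covers degenerate and trivial holonomy.

### 4.3 Action density

Let $d=\min_md_m\ge R_0$. By Eq. (14), $\vec X^2\ge d^2/4$ except in layers of width $C/d$ at the ends of the intervals. The Poincaré inequality on these layers gives $\|f\|\le C/d^2$.

Take $a=(z-\mu_m)\chi$, with $\chi$ the cutoff for the arc from $\sigma_{m-1}$ to $\sigma_m$. Eq. (24) gives $\hat a=O(1/d)$, and Eq. (6) then gives $\mathrm{Tr}\,\widehat{a^2}=O(d^{-2})$. The second derivative of $a^2/2$ equals 1 between the two windows, and inside them $v$ is known from Eq. (21). Applying Eq. (8) to $a^2/2$ we find
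$$
\int_{\sigma_{m-1}}^{\sigma_m}v\,dz=\tfrac12\nu_{m-1}V_{m-1}+\tfrac12\nu_mV_m+O(d^{-2}).
$$
Eq. (10) becomes $\partial^2\log\psi=4\sum_m\nu_mV_m+O(d^{-2})$.

Let $\varphi(\vec x)$ be smooth, of compact support, and locally constant where $d<R_0$. Integrating by parts twice gives
$$
\Big|\int\varphi\,\mathcal S\,d^4x-8\pi^2\sum_{m,a}\nu_m\varphi(\vec y_{m,a})\Big|\le C\int\frac{|\partial^2\varphi|}{d^2}\,d^3x .
\tag{25}
$$
A cluster at a large distance $R$ from the other constituents therefore carries action $8\pi^2\nu_m$ for each member of type $m$, up to $C/R$. This holds also for a neutral cluster, whose charges cancel in Eq. (2).

## 5 Solutions with prescribed constituents

### 5.1 A variational problem

Choose $kn$ distinct complex numbers $b_{m,a}$ and $kn$ real numbers $h_{m,a}$. Write $\lambda_m=(p_m,q_m)$ with $p_m,q_m\in\mathbb C^k$. Following Donaldson [17], we split Eq. (4) into a complex and a real equation,
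$$
\nabla B+[T_3,B]=\sum_m\delta(z-\mu_m)\,q_mp_m^\dagger,
\tag{26}
$$
$$
\nabla T_3+\tfrac12[B,B^\dagger]=\tfrac12\sum_m\delta(z-\mu_m)(p_mp_m^\dagger-q_mq_m^\dagger).
\tag{27}
$$
Let $\mathcal X$ be the set of solutions of Eq. (26), with square integrable connection and $T_3$, for which $B$ has eigenvalues $b_{m,a}$ on $I_m$.

This set is not empty. Put $B_m=\mathrm{diag}(b_{m,a})$ on a trivial flat bundle over $I_m$. Glue these bundles with the invertible Cauchy matrices
$$(\mathcal C_m)_{ab}=(b_{m,a}-b_{m-1,b})^{-1}.$$
The jump $B_m-\mathcal C_mB_{m-1}\mathcal C_m^{-1}$ has rank one. Any hermitian metric then splits the flat connection as $\nabla+T_3$.

Let $\Gamma_{m,a}(z)$ be the spectral projectors of $B$, and $U_m$ the parallel transport of $\nabla+T_3$ across $I_m$. The numbers
$$
w_{m,a}=p_{m+1}^\dagger U_m\Gamma_{m,a}(\mu_m)\,q_m,\qquad \tilde w_{m,a}=p_m^\dagger\Gamma_{m,a}(\mu_m)U_m^{-1}q_{m+1}
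$$
are invariant under complex gauge transformations. On $\mathcal X$ we minimize
$$
\mathcal F=\mathcal F_0+2\sum_{m,a}h_{m,a}\log|w_{m,a}|,
\tag{28}
$$
where
$$
\mathcal F_0=\int\big(|T_3|^2+\tfrac12|B|^2\big)dz+\tfrac12\sum_m\big(|p_m|^2+|q_m|^2\big).
$$
The logarithmic term performs a Legendre transform, of the kind used for monopole metrics [18].

Since $\Gamma_{m,a}$ has rank one, $w_{m,a}\tilde w_{m,a}$ is the product of $p^\dagger\Gamma_{m,a}q$ at the two ends of $I_m$. At the left end,
$$
\frac{\det(\eta-B(\mu_m-0))}{\det(\eta-B(\mu_m+0))}=1+p_m^\dagger\big(\eta-B(\mu_m+0)\big)^{-1}q_m ,
$$
and a similar formula holds at the right end. Taking residues at $\eta=b_{m,a}$ shows that $w_{m,a}\tilde w_{m,a}$ is a non-zero constant, fixed by the eigenvalues.

We have $\|U_m^{\pm1}\|\le e^{\sqrt{\mathcal F_0}}$. Because $B$ is parallel, $\sup|B|\le C\sqrt{\mathcal F_0}\,e^{2\sqrt{\mathcal F_0}}$. Moreover $\Gamma_{m,a}$ is a fixed polynomial in $B$. These facts bound both $|w|$ and $|\tilde w|$ from above, so that
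$$
\big|\log|w_{m,a}|\big|\le\mathrm{const}\cdot\big(1+\sqrt{\mathcal F_0}\big).
$$
The constant here depends on the $b_{m,a}$, but it is used only for existence.

It follows that $\mathcal F$ is bounded below, and that $\mathcal F_0$ is bounded along a minimizing sequence. In a $\nabla$-parallel frame the connection reduces to its holonomy in $U(k)$. Along a subsequence this holonomy and the spinors converge, $T_3$ converges weakly in $L^2$, and $B$ and the parallel transports converge uniformly on each interval. The limit lies in $\mathcal X$ and minimizes $\mathcal F$.

We make two variations of the minimum. An infinitesimal hermitian gauge transformation $Q(z)$ acts as
$$\delta T_3=-\nabla Q,\qquad \delta B=[Q,B],\qquad \delta q=Qq,\qquad \delta p=-Qp .$$
It leaves the $w_{m,a}$ fixed, and $\delta\mathcal F_0=0$ is Eq. (27). The minimum thus solves the Nahm equation, and so is smooth on each $I_m$.

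Next add $\varphi(z)\Gamma_{m,a}$ to $\nabla+T_3$, with $\varphi$ real and supported inside $I_m$. This preserves $\mathcal X$, multiplies $w_{m,a}$ by $\exp(-\int\varphi)$, and leaves the other $w$ unchanged. Stationarity gives
$$
\mathrm{Re}\,\mathrm{Tr}\big(T_3\Gamma_{m,a}\big)=h_{m,a}\quad\text{on }I_m .
\tag{29}
$$

The resulting caloron is smooth. A zero-mode of $H$ would be annihilated by each $X_\mu$. It would then be a nowhere vanishing eigenvector of $B$, with the same eigenvalue $x_1+ix_2$ on all intervals. This is impossible, since the $b_{m,a}$ are distinct.

### 5.2 Identifying the locations

Given the points $\vec Z_{m,a}$, choose the third axis so that projection on the $(1,2)$ plane reduces no distance between them by more than a factor $C$. This is possible because each pair excludes only a small set of directions.

Let $\Lambda$ be a large constant. If the projections of type $m$ are not $\Lambda$ apart, move these points horizontally by at most $C\Lambda$ to make them so. This is needed only when $\tilde s_m\le C\Lambda$, in which case Eq. (3) allows the displacement. An arbitrarily small further move makes all $kn$ projections distinct. We take $b_{m,a}$ and $h_{m,a}$ to be the resulting projections and heights.

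Work at $\sigma_m$, and put $\eta=e^{-s_mg(\sigma_m)}\le1$. By Eq. (17), $B$ differs from the diagonal matrix $Y_1+iY_2$ by $O(\eta)$. Each $b_{m,a}$ is therefore within $C\eta$ of a diagonal element. For large $\Lambda$ this matching is one-to-one, and after relabelling
$$\Gamma_{m,a}=\xi_a\xi_a^\dagger+O(\eta/\Lambda).$$

The heights need more care, because $Y_3$ may be large. Eq. (17) also gives $[Y_3,B]=O(\eta)$. The resolvent integral for $\Gamma=\Gamma_{m,a}$, over a circle of radius $\Lambda/3$, then gives $[Y_3,\Gamma]=O(\eta)$. Thus
$$
\big(Y_3-y^3_{m,a}\big)\Gamma\xi_a=[Y_3,\Gamma]\xi_a=O(\eta).
$$
The vector $\Gamma\xi_a$ spans the range of $\Gamma$ and has norm close to 1. Hence $\mathrm{Tr}(T_3\Gamma)=y^3_{m,a}+O(\eta)$, and Eq. (29) gives $h_{m,a}=y^3_{m,a}+O(\eta)$.

Each constituent is thus within $C\eta\le C$ of its displaced target. In particular $s_m\ge\tilde s_m-C$, so $\eta\le Ce^{-\theta\nu_m\tilde s_m/2}$. This proves Eq. (3).

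## 6 Discussion

Restoring the period, the cores have radius of order $\beta$, and the error in the field strength in Eq. (2) is at most
$$
C\sum_m\frac{\beta^2}{d_m^4}\exp\Big(-\frac{2\pi\theta\nu_m}{\beta}\min(d_m,s_m)\Big).
$$
Take any sequence of charge $k$ calorons with fixed holonomy and $\beta\to0$. Along a subsequence, each $\vec y_{m,a}$ either converges or escapes to infinity. Away from the limit points the charged components vanish exponentially, and the field strength converges to that of self-dual Dirac monopoles. This is the point-like high temperature limit conjectured in Ref. [3], now established for all $n$ and $k$.

By Eq. (3), every configuration of $k$ points of each type occurs as such a limit, including those with coinciding points. The axial symmetry and alternating order found in Ref. [3] are therefore features of that particular family. In the precise sense of Eq. (3), the constituents are independent at any temperature.

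The algebraic error for overlapping constituents of the same type cannot be removed. For charge 2, the quadrupole moment of $v$ has eigenvalues proportional to $(1-2\mathbf k^2,\ \mathbf k^2-2,\ 1+\mathbf k^2)$, with $\mathbf k$ the elliptic shape parameter [4]. Two point charges can reproduce this only for $\mathbf k=1$. The power $d_m^{-3}$ in Eq. (21) is therefore optimal for every choice of locations, and the discs of Ref. [4] are consistent with the point-like limit.

We have not tried to optimize the dependence of the constants on $k$, and we have not described the field inside the cores. The bounds of Sect. 3 do not involve boundary conditions, and so apply to Nahm data with poles as well. Extending Sects. 4 and 5 to calorons with net magnetic charge would require treating those poles in the Green's function and in the variational problem, which we have not done.
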